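\documentclass[12pt]{iopart}

\newtheorem{result}{Result}
\newcommand{\be}{\begin{equation}}
\newcommand{\en}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\ena}{\end{eqnarray}}
\newcommand{\D}{{\cal D}}

\begin{document}

\title[Spherical Vacuum Solutions with Arbitrary Torsion]{Spherical Vacuum Solutions in Non-Riemannian Gravity with Arbitrary Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Within Riemann-Cartan geometry, we study the spherically symmetric solutions of the vacuum equations $G_{\alpha\beta}(\Gamma)=0$ with no ansatz for the torsion. When the symmetry includes spatial reflections we prove a Birkhoff theorem: either the connection is flat, or the torsion is a pure gradient and the metric is conformal to that of Schwarzschild. With rotations alone we obtain the general static solution in closed form. It has a second free function, carried by parity-odd torsion, and contains new black holes. We build the analytical extension of an explicit family and show that bounded torsion forbids inner horizons. For every static, asymptotically flat black hole, the Hawking temperature $T_H$, the lensing mass $M$ and the shadow radius $R_s$ obey $T_H\geq1/(8\pi M)$ and $3\sqrt3/(8\pi T_H)\leq R_s<c_*M$, with an explicit constant $c_*<5.45$. All three bounds are sharp. Finally, if the torsion is only required to be stationary, every static spherical black hole metric with a nondegenerate horizon becomes a solution.
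\end{abstract}

\pacs{04.50.Kd; 04.20.Jb; 04.70.Bw}
\maketitle

\section{Introduction}

General Relativity leaves little freedom outside a nonrotating black hole. The theorems of Birkhoff and Israel\cite{he,israel} single out the Schwarzschild geometry, in which one mass fixes the temperature, the deflection of light and the size of the shadow. The interior is less satisfactory. It contains a singularity and, once charge or rotation is added, an unstable Cauchy horizon\cite{chandra}. These features motivate enlargements of the geometry, and one then wants to know how much of the exterior rigidity survives.

Torsion is one of the oldest such enlargements. It appears when the Poincar\'e group is gauged, and in Einstein-Cartan theory it is tied algebraically to spin\cite{hehl,shapiro}. Maier\cite{maier} proposed to leave the spin source unspecified and to set only the canonical stress-energy tensor to zero. The field equations then state that the full connection is Ricci-flat. Taking a torsion built from the gradient of a radial scalar, he found static solutions with one free function, and suggested that a Birkhoff theorem might hold within that ansatz. Recently Csillag and Harko\cite{csillag} solved the same equations for a radial torsion vector under the condition $g_{tt}g_{rr}=-1$. Einstein connections with torsion have also been examined in \cite{agricola,klemm}.

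A spherically symmetric torsion has eight components, however, and the solutions of \cite{maier,csillag} use only one combination of them. To our knowledge the general problem has remained open. The known Birkhoff theorems with general torsion\cite{ramaswamy,obukhov}, like the recent black holes with parity-odd couplings or axial torsion\cite{bahamonde,landry}, concern theories in which the torsion obeys a field equation of its own.

In this paper we keep all eight components, and find that the answer is governed by the discrete symmetries of the connection. In the next section we reduce the field equations. In Section 3 we show that spatial reflections force Maier's ansatz whenever the curvature is nonzero, and we then obtain the general static solution without them. Horizons and analytical extensions are treated in Section 4. In Section 5 we derive sharp bounds on the temperature and on the shadow. Section 6 shows that no restriction on the metric is left when time reflection is also given up. We close with some final remarks.

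\section{Field Equations}

We use the signature $(-,+,+,+)$ and units $G=c=\hbar=k_B=1$. Let $\Gamma$ be a metric connection, and let the contorsion $K$ be its difference from the Levi-Civita connection. In an orthonormal coframe $e^A$, with connection forms $\omega_{AB}=-\omega_{BA}$, the torsion and curvature are
\be
T^A=de^A+\omega^A{}_B\wedge e^B,\qquad R^A{}_B=d\omega^A{}_B+\omega^A{}_C\wedge\omega^C{}_B.
\en
The Einstein-Cartan equations set the Einstein tensor of $\Gamma$ proportional to the canonical stress-energy tensor $C_{\alpha\beta}$, and relate torsion algebraically to spin\cite{hehl}. As in \cite{maier}, vacuum means $C_{\alpha\beta}=0$, the spin being whatever the algebraic equation requires. We must therefore solve the sixteen equations
\be\label{vac}
\iota_AR^A{}_B=0,
\en
where $\iota_A$ denotes contraction with the frame vectors.

These equations have a well-known invariance\cite{obukhov82,dereli}. The rescaling
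\be\label{weyl}
e^A\to e^{\phi}e^A,\qquad\omega^A{}_B\to\omega^A{}_B
\en
leaves $R^A{}_B$ unchanged and so maps solutions to solutions. Applied to a Levi-Civita connection it produces $T^A=d\phi\wedge e^A$, that is,
\be\label{grad}
K_{\alpha\beta\gamma}=g_{\gamma\beta}\phi_{,\alpha}-g_{\alpha\beta}\phi_{,\gamma}.
\en
This is the ansatz of \cite{maier}.

Consider now a spacetime $Q\times S^2$, with $Q$ a connected surface, and the metric
\be
ds^2=-(e^0)^2+(e^1)^2+r^2d\Omega^2.
\en
Here $e^a$ ($a=0,1$) is a coframe on $Q$ and $r>0$ is a function on $Q$. We set $e^i=r\vartheta^i$ ($i=2,3$), with
\be
\fl(\vartheta^2,\vartheta^3)=(d\theta,\sin\theta\,d\varphi),\qquad(\bar\vartheta^2,\bar\vartheta^3)=(\vartheta^3,-\vartheta^2),\qquad\Sigma=\vartheta^2\wedge\vartheta^3.
\en
Invariance under the rotations that fix a point removes the components of $K$ with an odd number of angular indices. Those with two angular indices must be combinations of $\delta_{ij}$ and $\epsilon_{ij}$. The general $SO(3)$-invariant connection is thus (cf. \cite{obukhov})
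\be\label{conn}
\omega^0{}_1=A,\qquad\omega^2{}_3=B-\cos\theta\,d\varphi,\qquad\omega^i{}_a=X_a\vartheta^i+Y_a\bar\vartheta^i,
\en
where $A$, $B$, $X=X_ae^a$ and $Y=Y_ae^a$ are one-forms on $Q$. Spatial reflections reverse the signs of $B$ and $Y$, so $O(3)$ invariance means $B=Y=0$. If $\tilde A$ is the Levi-Civita value of $A$, the eight frame components of $K$ are those of
\be\label{Kcomp}
A-\tilde A,\qquad B,\qquad(X-dr)/r,\qquad Y/r.
\en

Let $\D$ be the covariant exterior derivative on $Q$ defined by $A$, and put
\be
\fl q=1-X^aX_a-Y^aY_a,\qquad P_a=\D X_a-Y_aB,\qquad U_a=\D Y_a+X_aB.
\en
The structure equations give
\bea
\fl T^a=\D e^a+2rY^a\Sigma,\qquad T^i=(dr-X)\wedge\vartheta^i+(rB-Y)\wedge\bar\vartheta^i,\label{tors}\\
\fl R^0{}_1=dA+2(X_0Y_1-X_1Y_0)\Sigma,\qquad R^2{}_3=dB+q\Sigma,\qquad R^i{}_a=P_a\wedge\vartheta^i+U_a\wedge\bar\vartheta^i.\label{curv}
\ena
Writing $dA=k\,e^0\wedge e^1$, we find
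\be
\fl\iota_AR^A{}_b=ke_b-\frac2rP_b,\qquad\iota_AR^A{}_j=\Big(\frac qr-\iota_aP^a\Big)\vartheta^j-(\iota_aU^a)\bar\vartheta^j.
\en
The first expression vanishes when $P_a=kre_a/2$, and the second then requires $k=q/r^2$ and $\iota_aU^a=0$. Hence (\ref{vac}) is equivalent to
\bea
\D X_a-Y_aB=\frac q{2r}e_a,\label{F1}\\
dA=\frac q{r^2}\,e^0\wedge e^1,\label{F2}\\
\iota_a\D Y^a+X^aB_a=0.\label{F3}
\ena
The rescaling (\ref{weyl}) does not change $A$, $B$, $X_a$ or $Y_a$.

\section{Exact Solutions}

Let us first take $B=Y=0$, with no assumption on the time dependence. Equation (\ref{F1}) gives
\be
dq=-qX/r.
\en
Along any curve this is a homogeneous linear equation, so $q$ vanishes everywhere or nowhere. If $q\equiv0$, all the curvature forms (\ref{curv}) vanish.

Otherwise we choose a constant $M$ with the sign of $q$, define $\rho=2M/q$, and use (\ref{weyl}) to make $r=\rho$. Then $X=d\rho$, so that $T^i=0$, and (\ref{F1}) reads $\D X^a=Me^a/\rho^2$. Applying $\D$ again and using (\ref{F2}),
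\be
\frac{2M}{\rho^3}\,e^a\wedge d\rho=\frac{2M}{\rho^3}\,e^a\wedge d\rho+\frac M{\rho^2}T^a.
\en
Thus $T^a=0$ too. The rescaled metric is a spherical vacuum solution of General Relativity with $|d\rho|^2=1-2M/\rho$. By the usual Birkhoff theorem\cite{he} it is locally isometric to the extended Schwarzschild metric $g_M$ of mass $M$. We have proved the following.

\begin{result}
An $O(3)$-invariant solution of (\ref{vac}), static or not, either has a flat connection or is locally $g=e^{2\phi}g_M$ with the contorsion (\ref{grad}), where $M\neq0$ and $\phi$ is an arbitrary function on $Q$.
\end{result}

The first alternative says nothing about the metric, since $X=e^1$, $A=0$ defines a flat connection for any $e^a$ and $r$. In the second, a static $\phi$ and $\rho=re^{-\phi}$ give
\be\label{FH}
ds^2=-F\,dt^2+\frac{dr^2}H+r^2d\Omega^2
\en
with
\be\label{maierFH}
F=e^{2\phi}\Big(1-\frac{2Me^\phi}r\Big),\qquad H=\frac{1-2Me^\phi/r}{(1-r\,d\phi/dr)^2}.
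\en
This is the family of \cite{maier}, whose ansatz is therefore a consequence of the field equations. The solutions of \cite{csillag} are its members with $e^\phi=1+r/C$, $C$ constant.

We now restore $B$ and $Y$. We call a solution {\it static} when both $g$ and $\Gamma$ are invariant under $t\to t+{\rm const}$ and $t\to-t$. Write
\be\label{opt}
ds^2=r^2(-V^2dt^2+d\ell^2+d\Omega^2),
\en
where $r$ and $V$ are positive functions of $\ell$, and let a prime denote $d/d\ell$. By (\ref{weyl}) we may solve the equations with $r=1$, $e^0=Vdt$, $e^1=d\ell$. Time reflection reverses the sign of $A$ and preserves $B$, $X$ and $Y$. A static connection therefore has
\be
\fl A=Wdt,\qquad B=b\,d\ell,\qquad X=x\,d\ell,\qquad Y=y\,d\ell,\qquad q=1-x^2-y^2,
\en
and (\ref{F1})--(\ref{F3}) become
\bea
2Wx=qV,\qquad x'-by=q/2,\label{S1}\\
W'=-qV,\qquad y'+Wy/V+bx=0.\label{S2}
\ena
Eliminating $b$ from $q'=-2xx'-2yy'$, we obtain
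\be\label{Wq}
W'=-2xW,\qquad q'=-xq+2Wy^2/V.
\en
Again $W$ vanishes everywhere or nowhere. If $W\equiv0$, then $q=P_a=U_a=0$ and the connection is flat.

Suppose $W\neq0$. At a zero of $x$ we have $q=0$ and $y^2=1$, so $q'=2W/V$. Differentiating $2Wx=qV$ there gives
\be\label{cross}
x'=1\qquad\mbox{whenever }x=0.
\en
Hence $x$ has at most one zero. On an interval where $x\neq0$ we orient $\ell$ so that $x>0$, choose a constant $m$ with the sign of $W$, and define
\be\label{defs}
\rho=\sqrt{m/W},\qquad\mu=\rho q/2,\qquad\tau=y/x,\qquad f=x^2.
\en
By (\ref{Wq}), $\rho'=x\rho$, so $\rho$ is a good coordinate. Since $2W/V=q/x$, we also have $\mu'/\mu=y^2/x$. Together with the definition of $q$ this yields
\be\label{mu}
\frac{d\ln\mu}{d\ln\rho}=\tau^2,\qquad f=\frac{1-2\mu/\rho}{1+\tau^2}.
\en
The first equation in (\ref{S1}) gives $V=m\sqrt f/(\rho\mu)$, and the second in (\ref{S2}) gives $b$. Restoring $r=e^\phi\rho$, we arrive at
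\be\label{sol}
ds^2=e^{2\phi}\Big[-\frac{m^2}{\mu^2}f\,dt^2+\frac{d\rho^2}f+\rho^2d\Omega^2\Big],
\en
with $X_0=Y_0=0$ and
\be\label{solconn}
\fl A=\frac m{\rho^2}dt,\quad X_1=\sqrt f,\quad Y_1=\tau\sqrt f,\quad B=-\Big[\frac{d\tau}{d\rho}+\frac\tau f\Big(\frac12\frac{df}{d\rho}+\frac\mu{\rho^2}\Big)\Big]d\rho.
\en
Conversely, these expressions satisfy (\ref{S2}), (\ref{Wq}) and the first equation in (\ref{S1}) by construction. Inserting them in $q'=-2xx'-2yy'$ gives $x(x'-by-q/2)=0$, which is the remaining equation.

\begin{result}
A static $SO(3)$-invariant solution of (\ref{vac}) either has a flat connection or is given by (\ref{mu})--(\ref{solconn}), away from at most one radius. The functions $\phi(\rho)$ and $\tau(\rho)$ are arbitrary, subject only to $f>0$ and $m\mu>0$.
\end{result}

For $\tau\equiv0$ we return to (\ref{maierFH}). The new function $\tau$ measures the parity-odd torsion, and it makes the mass function $|\mu|$ grow outwards. This monotonicity is the source of the bounds in Section 5.

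\section{Horizons and Analytical Extensions}

We say that a static solution has a {\it regular horizon} at $\ell=0$ if $r$ and $V$ are $C^1$ up to that point, with
\be
r(0)>0,\qquad V(0)=0,\qquad V'(0)=\kappa>0,
\en
and if the frame components of $K$ are bounded there. The constant $\kappa$ is the surface gravity. The last condition holds whenever $K$ extends continuously to the horizon. Indeed, each form in (\ref{Kcomp}) has a single frame component, whose square is its scalar norm up to sign.

Let $N=rV$, and let $d\lambda=r\,d\ell$ be the proper distance, so that $\tilde A=(dN/d\lambda)dt$. Boundedness of $K$ means that $x$ and $y$ are bounded and that
\be\label{WN}
W=\frac{dN}{d\lambda}+O(N).
\en
Therefore $W\to\kappa$ at the horizon. This excludes the flat connection, in line with the horizon divergences found in teleparallel gravity\cite{coley}. It also gives $x=qV/(2W)\to0$.

By (\ref{Wq}), $q+\int xq\,d\ell$ is bounded and monotonic near $\ell=0$. Hence $q$ has a limit and $y^2/V$ is integrable. Then $y^2=1-q-x^2$ has a limit too, and this limit is zero because $V\simeq\kappa\ell$. Thus $q\to1$, and $x>0$ near the horizon. By (\ref{cross}), $x$ can never return to zero. The form (\ref{sol}) consequently covers the whole exterior, where $0<q<1$, and its horizon values satisfy
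\be\label{hor}
\rho_h=2\mu_h,\qquad\kappa=\frac m{\rho_h^2}=\frac m{4\mu_h^2}.
\en

Let us turn to the interior, where $t$ is spacelike, and assume the same symmetries. With $r=1$ the coframe is now $e^0=d\ell$, $e^1=Vdt$, where $\ell$ increases away from the event horizon. As before $A=Wdt$, while $X$ and $Y$ are proportional to $d\ell$ and hence timelike. So $q\geq1$, and (\ref{F2}) gives
\be
W'=qV>0.
\en
Equation (\ref{WN}) still holds, with $\lambda$ the proper time, so $W$ increases from the value $\kappa$. Suppose that the region ended at a second Killing horizon, degenerate or not, with $K$ bounded. Then $N\to0$ there, while (\ref{WN}) would give $dN/d\lambda>\kappa/2$ nearby. This is impossible for a positive $N$.

\begin{result}
Behind a regular horizon of a static $SO(3)$-invariant solution, and with the same symmetries inside, there is no inner Killing horizon at which the torsion stays bounded.
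\end{result}

A statement of this kind is known for charged scalar hair\cite{cai}. Result 3 may seem to conflict with the two inner horizons reported in \cite{maier} for $e^\phi=|1+\alpha/r|$ and $-M/2<\alpha<0$. For that choice, however,
\be
H=\frac{(r+\alpha)^2[r^2-2M(r+\alpha)]}{r^2(r+2\alpha)^2},
\en
and the Riemannian sectional curvature $(1-H)/r^2$ diverges at $r=2|\alpha|$. This radius lies between the two roots of $r^2-2M(r+\alpha)$. The spacetime thus ends in a singularity before either inner horizon is reached.

We now exhibit black holes outside the family (\ref{maierFH}). Let $\sigma=(\rho-\rho_h)/(\rho+\rho_h)$, so that $d\ln\rho=2d\sigma/(1-\sigma^2)$. For a constant $a$ with $a^2<27/4$, equation (\ref{mu}) is solved by
\be\label{ex}
\fl\tau=a\sigma(1-\sigma^2),\qquad\mu=\frac{\rho_h}2\exp\Big[2a^2\Big(\frac{\sigma^3}3-\frac{\sigma^5}5\Big)\Big].
\en
We take $\phi=0$ and $m=\mu(\infty)=\frac12\rho_he^{4a^2/15}$. The metric is then asymptotically flat, with $K=O(\rho^{-2})$. Since $\tau^2<1$, the ratio $2\mu/\rho$ is strictly decreasing, and the only zero of $f$ is a simple one at $\rho_h$. Defining
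\be
\rho_*=\int\frac{\mu\,d\rho}{mf},\qquad u=-e^{\kappa(\rho_*-t)},\qquad v=e^{\kappa(\rho_*+t)},
\en
we obtain
\be
ds^2=\frac{m^2f}{\kappa^2\mu^2uv}\,du\,dv+\rho^2d\Omega^2.
\en
The product $uv$ continues to an analytic, monotonic function of $\rho>0$ with a simple zero at $\rho_h$. The metric is therefore analytic across the horizon.

The same is true of the contorsion. We have $X=d\rho$ and $Y=\tau d\rho$, and $B$ is analytic because $\tau/f$ is. The last form in question is
\be
A-\tilde A=m\Big[\frac1{\rho^2}-\frac1{2\mu}\frac{df}{d\rho}+\frac{f\tau^2}{\rho\mu}\Big]\frac{u\,dv-v\,du}{2\kappa uv},
\en
and the bracket vanishes at $\rho_h$. By analyticity the field equations hold on the whole extension. It has the causal structure of the Kruskal manifold, and ends at a spacelike singularity $\rho=0$ where $(1-f)/\rho^2$ diverges.

\section{Hawking Temperature and Black Hole Shadow}

Consider any static solution with a regular horizon which is {\it asymptotically flat}. By this we mean that for large $r$ it has the form (\ref{FH}) with
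\be\label{AF}
\fl F=1-\frac{2M_1}r+o(r^{-1}),\qquad H=1-\frac{2M_2}r+o(r^{-1}),\qquad K=O(r^{-3/2-\epsilon})
\en
in the static frame, for some $0<\epsilon\leq1/2$. The Keplerian mass $M_1$ and the ADM mass $M_2$ need not agree. We take light to follow null geodesics of $g$. Its leading deflection is then that of a Schwarzschild black hole with the {\it lensing mass}\cite{weinberg}
\be
M=(M_1+M_2)/2.
\en
The shadow radius, or critical impact parameter, is $R_s=1/\max V$. The Hawking temperature\cite{hawking} is $T_H=\kappa/(2\pi)$.

Our first task is to identify $M$ in (\ref{sol}). From (\ref{Kcomp}) and (\ref{AF}), both $x-\sqrt H$ and $y$ are $O(r^{-1/2-\epsilon})$. Since
\be\label{rhor}
\frac{d\ln\rho}{d\ln r}=\sqrt{f/H},
\en
the ratio $\rho/r$ has a positive limit. We set it equal to one by the choice of $m$ in (\ref{defs}). Moreover $\tau^2=O(r^{-1-2\epsilon})$, so that $\mu=\mu_\infty+o(r^{-1})$. The relation $\sqrt F=rV$ reads
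\be\label{rhor2}
\frac\rho r=\frac m\mu\sqrt{f/F},
\en
and its limit gives $\mu_\infty=m$. Hence $f=1-2m/r+o(r^{-1})$. Expanding (\ref{rhor2}) and integrating (\ref{rhor}), we find respectively
\be
\frac\rho r=1+\frac{M_1-m}r+o(r^{-1}),\qquad\frac\rho r=1+\frac{m-M_2}r+o(r^{-1}).
\en
Therefore $M=m=\mu_\infty>0$. Equations (\ref{mu}) and (\ref{hor}) now give the exact formula
\be\label{TM}
8\pi MT_H=\frac{M^2}{\mu_h^2}=\exp\Big(2\int_{\rho_h}^\infty\tau^2\,\frac{d\rho}\rho\Big)\geq1.
\en
For the family (\ref{ex}) this is $T_H=e^{8a^2/15}/(8\pi M)$. Any value of $8\pi MT_H$ above one is reached by a smooth $\tau$ with $|\tau|<1$ and compact support in $\rho>\rho_h$.

The function $\phi$ has dropped out of (\ref{TM}), as expected from the conformal invariance of the temperature\cite{jacobson}. In particular, the choice $e^\phi=1+\alpha/r$ has $M_1=M-\alpha$, $M_2=M+\alpha$ and $T_H=1/(8\pi M)$. Neither the deflection nor the temperature depends on $\alpha$, which corrects the corresponding formulae of \cite{maier}. A change in either of these relations to $M$ cannot come from a gradient torsion.

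For the shadow, we use (\ref{hor}) to write
\be
V=2\kappa\,\frac{\mu_h^2}{\mu^2}\,\frac{q\sqrt{1-q}}{\sqrt{1+\tau^2}}\leq\frac{4\kappa}{3\sqrt3}.
\en
Thus $R_s\geq3\sqrt3/(8\pi T_H)$. Equality requires $\mu=\mu_h$ at a point where $q=2/3$. It therefore holds precisely when $\tau$ vanishes for $\rho_h<\rho\leq3\rho_h/2$.

An upper bound on $R_s$ requires a second monotonic quantity. Define
\be
w=R_sW,\qquad\chi=\frac q{2w},\qquad z=\chi-w,\qquad\nu=R_sV\leq1.
\en
Then $x=\nu\chi$ by (\ref{S1}), and
\be\label{wchi}
w\chi^2=\frac{\mu^2}{MR_s}\leq\frac M{R_s}.
\en
Let a dot denote the derivative with respect to $\xi=\ln(\rho/\rho_h)$. From (\ref{mu}) we have $\dot w=-2w$ and $\dot\chi=(1+\tau^2)\chi$. Since $(1+\tau^2)x^2=1-q$, it follows that
\be
\chi\dot z=q+(1-q)/\nu^2.
\en
We introduce
\bea
E(z)=2e^{z^2}\int_{-\infty}^ze^{-p^2}dp=2\int_0^\infty e^{2zp-p^2}dp,\\
\Phi=e^{-z^2}\Big[\frac1w-E(z)\Big].
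\ena
The second form of $E$ shows that $dE/dz=2(1+zE)$ is positive. Differentiating $\Phi$,
\be\label{dPhi}
d\Phi=-\frac{e^{-z^2}}w\Big(\frac{dw}w+2\chi\,dz\Big),
\en
and so, throughout the exterior,
\be\label{mono}
\dot\Phi=-\frac{2e^{-z^2}}w(1-q)\Big(\frac1{\nu^2}-1\Big)\leq0.
\en

In the $(w,\chi)$ plane the solution starts at a point $w=w_h$ of the curve $q=1$, that is, $\chi=1/(2w)$. Along this curve (\ref{dPhi}) gives $d\Phi/dw=e^{-z^2}/(2w^4)>0$, and $\Phi\to0$ as $w\to\infty$. Hence $\Phi<0$ on it, which is a classical inequality for Mills' ratio\cite{birnbaum}.

Let us prolong the solution backwards along this curve, from $w_h$ to $w=\infty$. On the added arc $w\chi^2=1/(4w)\leq1/(4w_h)$, so (\ref{wchi}) remains true. On the complete path $\Phi<0$, and $z$ takes every real value. Thus, for every $z$, we have $w>1/E$ and $\chi=z+w>z+1/E>0$. Consequently
\be
\frac M{R_s}\geq w\chi^2>\frac{[1+zE(z)]^2}{E(z)^3}.
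\en
The right-hand side tends to zero as $z\to+\infty$. It does so as $z\to-\infty$ too, being smaller than $1/(4w)$ on the added arc. Its maximum is therefore attained, and
\be\label{cstar}
\fl R_s<c_*M,\qquad c_*=\min_z\frac{E(z)^3}{[1+zE(z)]^2},\qquad E(z)=\sqrt\pi\,e^{z^2}(1+{\rm erf}\,z).
\en
The value at $z=0$ gives $c_*\leq\pi^{3/2}$. The value at $z=0.27$, where ${\rm erf}\,z\simeq0.29742$ and $E\simeq2.4735$, gives $c_*<5.45$. This is less than five per cent above the Schwarzschild ratio $3\sqrt3$.

To see that $c_*$ cannot be lowered, we saturate (\ref{mono}). Choose a large $w_h$, let $w=w_he^{-2\xi}$, and solve
\be
\fl\dot\chi=(1+\tau^2)\chi,\qquad\chi(0)=\frac1{2w_h},\qquad\tau^2=\frac{\max(h,0)}{\chi^2},\qquad h=1-2w\chi-\chi^2.
\en
This $\tau$ defines a solution (\ref{sol}) with $\phi=0$, $m=\mu_\infty$ and $q=2w\chi$. We have $q<1$ for $\xi>0$, because $\dot q=-q$ wherever $h\leq0$, while $h>0$ itself implies $q<1$. If $R$ is the constant for which $w=RW$, then
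\be
(RV)^2=\min\{1,(1-q)/\chi^2\}.
\en
Hence $R=R_s$ provided that $h$ is positive somewhere, and $\nu=1$ wherever it is.

Now $\chi$ is increasing, $h$ is negative at $\xi=0$ and for $\chi\geq1$, and $\dot h=1-3\chi^2$ at every zero of $h$. The set $h>0$ is therefore at most one interval $(\xi_1,\xi_2)$, with $1/3\leq\chi(\xi_2)^2<1$. Before $\xi_1$ we have $h=1-e^{-\xi}-e^{2\xi}/(4w_h^2)$. So the interval exists for large $w_h$, and $\xi_1\to0$ and $\Phi(\xi_1)\to0$ as $w_h\to\infty$.

By (\ref{mono}), $\Phi(\xi_2)=\Phi(\xi_1)$. At $\xi_2$ we have $w=(1-\chi^2)/(2\chi)\leq1/\sqrt3$ and $0\leq z<1$, so $w-1/E(z)\to0$ there. Since $\mu=M$ for $\xi\geq\xi_2$,
\be
\frac M{R_s}=w\chi^2\big|_{\xi_2}=\frac{(1+zE)^2}{E^3}+o(1)\leq\frac1{c_*}+o(1).
\en
This $\tau$ is continuous, with compact support in $\rho>\rho_h$. Approximating it uniformly by smooth functions supported in a fixed compact subset of $\rho>\rho_h$ changes $M$ and $R_s$ arbitrarily little. The resulting black holes are exactly Schwarzschild near the horizon and near infinity, so they meet all our hypotheses. We may summarize as follows.

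\begin{result}
Every static, $SO(3)$-invariant, asymptotically flat solution of (\ref{vac}) with a regular horizon has $M>0$ and satisfies
\be
T_H\geq\frac1{8\pi M},\qquad\frac{3\sqrt3}{8\pi T_H}\leq R_s<c_*M.
\en
None of the three constants can be improved. The first bound is saturated if and only if the solution is conformally Schwarzschild with the gradient contorsion (\ref{grad}).
\end{result}

In General Relativity, bounds on the temperature and on the shadow are derived from energy conditions\cite{visser,hod}. In particular, $T_H\geq1/(8\pi M)$ was recently obtained for a class of matter shells around a Schwarzschild black hole\cite{shells}. Here no condition on the sign or on the size of the spin density is needed.

\section{Stationary Torsion}

We finally keep the invariance of $\Gamma$ under rotations and time translations, but drop time reflection. Let (\ref{opt}) be any metric on $\ell>0$ with a smooth nondegenerate horizon. This means that $V$ extends to a smooth odd function of $\ell$ with $V'(0)=\kappa>0$, and $r$ to a smooth positive even function. At infinity we assume $F,H=1+O(r^{-1})$ and $dF/dr=O(r^{-2})$. With $\varepsilon=e^{-\ell}$, integration of $d\ell=dr/(r\sqrt H)$ gives
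\be
V=V_0\varepsilon+O(\varepsilon^2),\qquad V'/V\to-1,
\en
for a constant $V_0>0$. There are thus $0<\ell_1<\ell_2$ such that $V'>0$ on $[0,\ell_1]$ and $V'<0$ on $[\ell_2,\infty)$.

Setting $r=1$ as before, we try
\be
A=Wdt,\qquad B=\beta e^0,\qquad X=xe^1,\qquad Y=ye^0.
\en
Now $q=1-x^2+y^2$. Equation (\ref{F3}) holds identically, and (\ref{F1}) and (\ref{F2}) reduce to
\be\label{ric}
2x'=1+y^2-x^2,\qquad W'=-2Vx',\qquad y\beta=x'-Wx/V.
\en
We choose $y>0$ on $\ell>0$, solve the first equation with $x(0)=0$, and put $W=2\int_\ell^\infty Vx'd\ell$. The last equation then defines $\beta$. For bounded $y$ the solution $x$ is positive and bounded. Regularity at the horizon demands $W(0)=\kappa$, that is,
\be\label{match}
I\equiv-2\int_0^\infty V'x\,d\ell=\kappa.
\en

To meet this condition, fix a smooth odd $y_0$ with $y_0'(0)>0$, which is positive for $\ell>0$ and equals $\varepsilon$ for large $\ell$. Let $\psi_1$ and $\psi_2$ be smooth nonnegative functions with compact supports in $(0,\ell_1)$ and $(\ell_2,\infty)$ respectively, each equal to one on some interval. For real $L$ we set
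\be
y^2=y_0^2+\max(-L,0)\,\psi_1+\max(L,0)\,\psi_2.
\en
By dominated convergence $I$ depends continuously on $L$. On an interval starting at $\ell_0$ where $y^2\geq|L|$, comparison with $2x'=|L|-x^2$ gives
\be\label{low}
x\geq\sqrt{|L|}\,\tanh\big[\sqrt{|L|}\,(\ell-\ell_0)/2\big].
\en
For $L>0$ the function $x$ is independent of $L$ on $[0,\ell_2]$, so (\ref{low}) shows that $I\to+\infty$ as $L\to+\infty$.

For $L<0$, let the support of $\psi_1$ end at $\ell_3<\ell_1$, and put $C^2=1+\max y_0^2$. Comparison gives $x\leq C\coth[C(\ell-\ell_3)/2]$ for $\ell>\ell_3$. The contribution of $\ell\geq\ell_1$ to $I$ thus stays bounded, and (\ref{low}) shows that $I\to-\infty$ as $L\to-\infty$. Hence (\ref{match}) holds for some $L$.

It remains to check the two ends. Near $\ell=0$ the functions $x$ and $y$ are smooth and odd, while $W$ is smooth and even. Both $W-V'$ and $x'-Wx/V$ are even and vanish at $\ell=0$, so $\beta$ is smooth and odd. For $r=1$, each form in (\ref{Kcomp}) is therefore $\ell\,d\ell$ or $\ell^2dt$ times a smooth even function of $\ell$. Such a function is smooth in $\ell^2$\cite{whitney}. The contorsion is then smooth in the coordinates $(\ell\sinh\kappa t,\ell\cosh\kappa t)$, up to and including the bifurcation sphere. Restoring $r$ only adds a smooth term of the form (\ref{grad}).

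For large $\ell$ we substitute $x=1-\varepsilon\gamma(\varepsilon)$ in (\ref{ric}) and obtain $2\,d\gamma/d\varepsilon=1-\gamma^2$. The only solution that is not analytic at $\varepsilon=0$ is $\coth(\varepsilon/2)$, which would give $x\to-1$ and is excluded. Thus $x'$ and $Wx/V$ both equal $\gamma(0)\varepsilon+O(\varepsilon^2)$, so that $\beta=O(\varepsilon)$. The frame components of $K$ are
\be
\frac{W-dN/d\lambda}{\sqrt F},\qquad\frac\beta r,\qquad\frac{x-\sqrt H}r,\qquad\frac yr,
\en
and all of them are $O(r^{-2})$.

\begin{result}
Every static spherical black hole exterior with the smoothness and decay assumed in this section solves (\ref{vac}) for some stationary $SO(3)$-invariant connection. Its torsion is smooth up to the bifurcate horizon and decays as $r^{-2}$.
\end{result}

For instance, the nonextremal Reissner-Nordstr\"om exterior becomes a vacuum solution, although it has $8\pi MT_H<1$ for nonzero charge. Time reflection is therefore indispensable in Result 4.

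\section{Final Remarks}

We have determined what the Ricci-flat condition implies for a spherical black hole when the torsion is unrestricted. With spatial reflections and a nonzero curvature, the geometry is Schwarzschild up to the rescaling (\ref{weyl}). This proves the Birkhoff theorem suggested in \cite{maier}, without its ansatz and without staticity. With time reflection instead, there is one further free function and the conformal geometry does change. These black holes are hotter than a Schwarzschild black hole of the same lensing mass, their shadows exceed its shadow by less than five per cent, if at all, and they have no regular inner horizon. With neither reflection, the field equations place no restriction on the exterior metric.

As in \cite{maier}, we have not modelled the matter that carries the spin. Results 1 to 4 constrain any source with a vanishing canonical stress-energy tensor and the stated symmetries. For $\tau=0$ a source is provided by the known scale-invariant action $\int e^{-2\phi}R(\Gamma)\sqrt{-g}\,d^4x$\cite{dereli}, which (\ref{weyl}) turns into the Einstein-Cartan action. We do not know a natural matter Lagrangian for $\tau\neq0$, or for the connections of Section 6. Finding one is the step needed before the stability of these solutions can be examined.

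\end{document}
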